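# Propagation failure in periodically modulated integrate-and-fire networks with log-concave coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic modulation of synaptic strength can stop a wave in a network of integrate-and-fire neurons that fire once. The amplitude at which this happens has been calculated asymptotically for exponential coupling, where the speed obeys a scalar differential equation. We determine it, with proofs, for log-concave kernels, including the Gaussian and the box, where no such equation is available. Under slow modulation the failure amplitude tends to a plateau, and its leading correction is the ground-state energy of a Schrödinger operator in which the kernel enters through one explicit length. Above this asymptotic boundary every front fails, whatever its launch. These results hold for all even log-concave kernels when the two time constants differ by a factor of at most eight, and for Gaussian and exponential kernels at every ratio. Under rapid modulation the failure amplitude for smooth kernels is asymptotically linear in frequency, with an explicit slope. For the box kernel it stays bounded.

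Keywords: Traveling waves; Integrate-and-fire networks; Log-concave coupling; Propagation failure

## I. Introduction

Constant-speed waves in a line of single-spike integrate-and-fire neurons are described by the dispersion relation of Ermentrout [1]. Its fast and slow branches meet at a minimal coupling $g_{\min}$, and Bressloff [2] studied their stability by linearizing the firing map. The dispersion relation does not constrain fronts of variable speed. Such fronts do occur in this class of models: with synaptic delay, even a homogeneous network can support lurching waves [3].

For exponential coupling, variable speeds are tractable because the firing map reduces to a first-order equation for the speed [4,5]. Other kernels keep a memory of earlier firing times. Already the box kernel leads to an equation with delay [6].

Periodic heterogeneity has been treated in neural fields by averaging and interface methods [7,8], and there are rigorous large-period results for bistable reaction–diffusion equations [9,10]. Those equations have a comparison principle. The usual comparison argument is unavailable for the firing map, because a postsynaptic potential rises and then decays, so an earlier spike may contribute less than a later one.

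The closest work is that of Nissel, Erazo-Toscano, Bhattarai, Osan, Chauhan and Osan [11]. For the exponential kernel they found three laws for the failure amplitude at spatial frequency $\omega$: a slow plateau $1-g_{\min}/g$, a correction of order $\omega^{2n/(n+2)}$ for a trough of order $n$, and linear growth at large $\omega$. They derived these by formal asymptotics of the speed equation and checked them numerically. They also proposed the plateau for several other kernels, assuming that the wave follows the fast branch adiabatically. The plateau value, the exponent, the Riccati treatment of the trough and the use of a full-amplitude average all come from their paper.

Here we prove the three laws directly from the firing map and extend them, with their constants, to log-concave kernels. The main new ingredient is an inequality that bounds the input generated by an arbitrary front in terms of a nearly uniform one. It is built from dual potentials, as in optimal transport [12], and it excludes fronts that are far from every constant-speed wave.

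## II. The model and its dispersion relation

Let $T(x)$ be the firing time at $x$. Until that time the potential is
$$
V(x,t)=\int_0^\infty J(z)\,G(x-z)\,A\big(t-T(x-z)\big)\,dz,\qquad G(x)=g\,[1+\epsilon k(\omega x)].\tag{1}
$$
The response is $A(t)\propto e^{-t/\tau_2}-e^{-t/\tau_1}$ for $t\ge0$, and zero for $t<0$. We write $R=\tau_2/\tau_1>1$. The waveform $k$ is bounded and $2\pi$-periodic, with mean zero and $\min k=-1$. Absorbing constants into $g$, we set the threshold, $J(0)$ and $A'(0)$ equal to one.

A *front* is a continuous, strictly increasing $T$ such that
$$
\mathcal V[T](x):=V(x,T(x))=1,\qquad V(x,t)<1\quad\text{for }t<T(x).\tag{2}
$$
A *launched front* satisfies these conditions on a half-line $[x_0,\infty)$, with arbitrary earlier firing times to the left. A *periodic wave* is a front for which $T(x+2\pi/\omega)-T(x)$ is constant. The failure amplitude is
$$
\epsilon_f(\omega)=\inf\{\epsilon\ge0:\text{ there is no periodic wave}\}.
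$$

Put $\Delta_z=T(x)-T(x-z)$. Differentiation along the front gives
$$
d\mathcal V=V_t\,dT+V_x\,dx,\quad V_t=\int J\,G(x-z)A'(\Delta_z)\,dz,\quad V_x=\int G(x-z)A(\Delta_z)\,dJ(z).\tag{3}
$$
Integrals in $z$ run over $(0,\infty)$. Condition (2) implies $V_t\ge0$.

*Class of kernels.* Throughout, $J$ is even, integrable and log-concave. On $z>0$ it decays at least exponentially, and $-dJ=hJ\,dz$ with $h\ge0$ nondecreasing. If $J$ jumps to zero at the edge of its support, we take it right-continuous and count the jump as a point where $h=+\infty$. The average
$$
\bar h(z,z')=\frac{J(z)-J(z')}{\int_z^{z'}J}
$$
is nondecreasing in both endpoints.

*Units.* We measure time in units of the peak time of $A$. With $\nu=\frac12\ln R$, $\beta=\nu\coth\nu$ and $q=\nu/\sinh\nu$,
$$
A=e^{-\beta t}\frac{\sinh\nu t}{\nu},\qquad A'=e^{-\beta t}\frac{\sinh\nu(1-t)}{\sinh\nu},\qquad r(t):=-\frac{A''}{A'}=q\,\frac{\sinh\nu(t-2)}{\sinh\nu(t-1)}.\tag{4}
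$$

Let $I_j(p)=\int J(z)A^{(j)}(pz)\,dz$ and $I=I_0$. Integration by parts shows that $I_1>0$. A homogeneous wave of speed $1/p$ satisfies $gI(p)=1$. The function $I$ vanishes at $0$ and $\infty$, and
$$
pI''(p)=-2I'(p)+\int zh(z)\cdot zJ(z)A'(pz)\,dz .
$$
At a critical point, $zJA'$ has integral zero and changes sign once, from positive to negative. Since $zh$ is nondecreasing and nonconstant, $I''<0$ there. Thus $I$ has exactly one critical point, a nondegenerate maximum at $p=1/c_*$.

Set $g_{\min}=1/\max I$. We assume $g>g_{\min}$, so there are two homogeneous speeds $c_1<c_2$. We choose the unit of length so that $c_*=1$, and define
$$
\mu_1=-\frac{g_{\min}}2\int z^2JA'(z/c_*)\,dz,\qquad \mu_2=-\frac{g_{\min}}2\int z^2JA''(z/c_*)\,dz,\qquad \Lambda^2=\frac{\mu_1^2}{\mu_2}.\tag{5}
$$
We have just shown that $\mu_2>0$. Also $\mu_1>0$, because $\int z^2JA'=\int z(z-1)JA'<0$.

If $T'=1+\delta w(\xi)$ and $G=g_{\min}[1+\delta^2N(\xi)]$, with $\xi=\delta x$, Taylor expansion gives
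$$
\mathcal V[T]-1=\delta^2\big(N+\mu_1w'-\mu_2w^2\big)+o(\delta^2).\tag{6}
$$

*A condition on the kernel.* The proof of failure under slow modulation requires constants $\lambda,\gamma_0>0$ such that
$$
\lambda\bar h(t,\infty)\le r(t)-\gamma_0\quad(0\le t<1),\qquad \lambda\bar h(0,t)\ge r(t)+\gamma_0\quad(t>1).\tag{C}
$$
Section S1 proves that **(C) holds for every kernel in our class if $R\le8$, and for the exponential and Gaussian kernels for every $R$.** The default ratio in Ref. [11] is $R=2$.

## III. Analysis of propagation failure at a single trough

We integrate the threshold condition against the measure $dx+\lambda\,dT$, which combines distance and elapsed time. Each presynaptic neuron then contributes a quantity of the form
$$
F_W[s]=\int W(z)A(s(z))\,\big[dz+\lambda\,ds(z)\big],
$$
where $s(z)$ is the time the front takes to move a distance $z$ past that neuron. This functional need not be concave, but it lies below its tangent at every nearly uniform front.

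**Lemma 1.** Assume (C). There is $\delta_1>0$ with the following property. Let $W=J\varrho$ with $|(\ln\varrho)'|\le\delta_1$, and let $s_0\in C^1$ satisfy $s_0(0)=0$ and $|s_0'-1|\le\delta_1$. Then every continuous nondecreasing $s$ with $s(0)=0$ satisfies
$$
F_W[s]\le F_W[s_0]+\int\varphi\,d(s-s_0),\tag{7}
$$
where
$$
\varphi(z)=\lambda W(z)A(s_0(z))+\int_z^\infty WA'(s_0)(1+\lambda s_0').
$$

*Proof.* Integration by parts gives $F_W[s]=\int\Gamma(z,s(z))\,ds(z)$, with
$$
\Gamma(z,t)=A'(t)\int_z^\infty W+\lambda W(z)A(t).
$$
Write $\zeta(t)=s_0^{-1}(t)$ and define $\Psi(t)=-\int_t^\infty\Gamma_t(\zeta(t'),t')\,dt'$. Then
$$
\partial_t\big[\Gamma(z,t)-\Psi(t)\big]=A'(t)\,\big[\lambda\bar h_W(z,\zeta)-r(t)\big]\int_z^\zeta W,\tag{8}
$$
where $\bar h_W$ is defined like $\bar h$, with $W$ in place of $J$.

We claim that the bracket is negative for $t<1$ and positive for $t>1$. Up to an error $\delta_1$, $\bar h_W(z,\zeta)$ is the $W$-weighted mean of $h$ between $z$ and $\zeta$. As $h$ is nondecreasing, this mean lies between the means over $(0,\zeta)$ and $(\zeta,\infty)$. Hence, uniformly as $\delta_1\to0$,
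$$
\bar h_W(z,\zeta)\le\bar h(\zeta,\infty)+o(1)\quad(t<1),\qquad \bar h_W(z,\zeta)\ge\bar h(0,\zeta)-o(1)\quad(t>1).
$$
Away from $t=1$ we have $r(t)-r(\zeta)=o(1)$ uniformly, so (C) gives the claim. Near $t=1$ it follows from $r(1^\mp)=\pm\infty$. Here $\bar h(\zeta,\infty)$ is bounded, because $\int zJA'=0$ forces the support of $J$ to extend beyond $1$.

By (8), $\Gamma(z,t)-\Psi(t)$ is therefore largest at $t=s_0(z)$. Integration by parts identifies its value there as $\varphi(z)$. Thus
$$
\Gamma(z,t)\le\varphi(z)+\Psi(t),
$$
with equality on the graph of $s_0$. Letting $z\to\infty$ shows that $\Psi\ge0$. Integrating along the graph of $s$ gives $F_W[s]\le\int\varphi\,ds+\int_0^\infty\Psi$, with equality for $s=s_0$. ∎

**Proposition 2.** Assume (C) and fix $G_{\max}$. Let $N$ be smooth and bounded below, with polynomially bounded derivatives. Suppose that
$$
\mathcal Q[\chi]:=\int_{\mathbb R}\big(\Lambda^2\chi'^2+N\chi^2\big)\,d\xi<0
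$$
for some smooth, compactly supported $\chi\ge0$. Then, for all small $\delta$, there is no front in any bounded medium satisfying
$$
G\le G_{\max},\qquad G(x)\le\bar G(x):=g_{\min}[1+\delta^2N(\delta x)].
$$
There is also no launched front if $x_0$ is sufficiently negative, depending on $\delta$.

*Proof.* Suppose that $T$ is a front. Integrating (2) against $dT$ gives
$$
T(x+1)-T(x)\le G_{\max}\Big(1+\int J\Big)\int_0^\infty A.\tag{9}
$$
Add a small positive multiple of $\operatorname{sech}\xi$ to $\chi$. We still have $\mathcal Q[\chi]<0$, and all derivatives of $\ln\chi$ are now bounded. Put $\rho(x)=\chi^2(\delta x)$ and
$$
\mathcal L[T]=\int_{\mathbb R}\rho\,\big(\bar{\mathcal V}[T]-1\big)(dx+\lambda\,dT),
$$
where $\bar{\mathcal V}$ is computed with $\bar G$. Since $G\le\bar G$, we have $\mathcal L[T]\ge0$.

Define a trial profile $\Theta$ by
$$
\Theta'=1+\delta w_1(\xi)+\delta^2w_2(\xi),\qquad w_1=-\frac{\mu_1\chi'}{\mu_2\chi},
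$$
with $w_2$ smooth and compactly supported. For each $y$, apply Lemma 1 with
$$
W(z)=\rho(y+z)J(z),\qquad s(z)=T(y+z)-T(y),\qquad s_0(z)=\Theta(y+z)-\Theta(y).
$$
Multiply by $\bar G(y)>0$ and integrate over $y$. All integrals converge absolutely, by (9) and the decay of $\rho$ and $J$. We obtain
$$
0\le\mathcal L[T]\le\mathcal L[\Theta]+\int_{\mathbb R}\mathcal D\,d(T-\Theta),\tag{10}
$$
where
$$
\begin{aligned}
\mathcal D(x)={}&\lambda\rho(x)\big(\bar{\mathcal V}[\Theta](x)-1\big)\\
&+\iint_{y<x<x'}\rho(x')\,[1+\lambda\Theta'(x')]\,\bar G(y)J(x'-y)A'\big(\Theta(x')-\Theta(y)\big)\,dy\,dx'.
\end{aligned}
$$

Both $\mathcal L[\Theta]$ and $\mathcal D$ involve only the smooth trial profile, so they can be expanded in $\delta$. Equation (6) and an integration by parts give
$$
\mathcal L[\Theta]=(1+\lambda)\,\delta\,\mathcal Q[\chi]+o(\delta).
$$
The zeroth-order term of $\mathcal D$ is proportional to $\int zJA'=0$. The next two orders are
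$$
-\frac{\mathcal D}{1+\lambda}=\delta\big[\mu_1(\chi^2)'+2\mu_2\chi^2w_1\big]+\delta^2\big[2\mu_2\chi^2w_2-f_0\big]+O(\delta^3e^{-|\xi|}),
$$
where $f_0(\xi)=O(e^{-|\xi|})$ is smooth and independent of $w_2$. The factor $\chi^2=O(e^{-2|\xi|})$ absorbs the polynomial growth of $N$ in these expansions.

The first bracket vanishes by the choice of $w_1$. Choose $w_2$ so that the second vanishes on $[-M,M]$ and is at most $|f_0|$ in modulus elsewhere. By (9), the last integral in (10) is then at most $C\delta e^{-M}+O(\delta^2)$, with $C$ independent of $M$. Taking $M$ large and then $\delta$ small makes the right side of (10) negative, a contradiction.

For a launched front, integrate over $x\ge x_0$ and apply Lemma 1 only for $y\ge x_0$. Bound (9) still holds for $x\ge x_0$. A neuron at $y<x_0$ contributes at most $C\bar G(y)\rho(y)$, whatever its firing time. All changes to (10) are therefore bounded by tails of convergent integrals, and vanish as $x_0\to-\infty$ at fixed $\delta$. ∎

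## IV. A general theory of propagation failure for log-concave coupling

Put $\epsilon_0=1-g_{\min}/g$, and let $\Omega_n$ be the lowest eigenvalue of $-d^2/d\xi^2+|\xi|^n$ on the line. Let $\Phi$ be the zero-mean primitive of $k$, and let $\langle\cdot\rangle$ denote a period average. For the fast limit define
$$
m(p)=\frac{1/g-I_0(p)}{I_1(p)},\qquad U(p)=I_1+mI_2,\qquad H(p)=U+\frac mp.\tag{11}
$$

**Theorem.** Let $J$ be even, integrable and log-concave, and let $g>g_{\min}$.

**(i) Plateau.** If (C) holds and $k$ is Lipschitz, then $\epsilon_f(\omega)\to\epsilon_0$ as $\omega\to0$.

**(ii) Approach to the plateau.** Suppose also that $k$ attains its minimum once per period, at $\theta=0$, and that near this point
$$
1+k(\theta)\sim\kappa|\theta|^n,\qquad |k'(\theta)|\le C|\theta|^{n-1},
$$
with $\kappa>0$ and $n\ge1$. Then
$$
\epsilon_f(\omega)=\epsilon_0+\big(E_*+o(1)\big)\,\omega^{\frac{2n}{n+2}},\qquad E_*=\Omega_n\,(\epsilon_0\kappa)^{\frac2{n+2}}\big[(1-\epsilon_0)\Lambda^2\big]^{\frac n{n+2}}.\tag{12}
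$$

In both cases failure is complete. Fix $\gamma>0$ and take $\omega$ small. There is no front and no launched front for $\epsilon_0+\gamma\le\epsilon\le1$ in case (i), or for $\epsilon_0+(E_*+\gamma)\omega^{2n/(n+2)}\le\epsilon\le1$ in case (ii).

**(iii) Fast slope.** Let $R>1$ and the bounded waveform $k$ be arbitrary. Suppose that $J\in C^2[0,\infty)$, that $J'<0$ on $(0,\infty)$, and that $J''$ is integrable. For each $p\in[1/c_2,1/c_1]$ the equation
$$
\Big\langle\frac1{U(p)+\alpha\Phi}\Big\rangle=\frac1{H(p)},\qquad U(p)+\alpha\min\Phi>0,\tag{13}
$$
has a unique solution $\alpha(p)\ge0$, and
$$
\lim_{\omega\to\infty}\frac{\epsilon_f(\omega)}\omega=\alpha_\infty:=\max_p\alpha(p)>0.\tag{14}
$$

Formulas (5) and (11)–(14) hold in any units, provided the threshold, $J(0)$ and $A'(0)$ are normalized to one.

### A. Large wavelength: failure above the boundary

Write $G=g_{\min}(1+\eta)$, so that
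$$
\eta(x)=\frac{\epsilon_0-\epsilon+\epsilon\,[1+k(\omega x)]}{1-\epsilon_0}.
$$
Place the origin at a trough. By periodicity, this trough can be taken arbitrarily far ahead of any launch.

For (i), let $\epsilon_0+\gamma\le\epsilon\le1$. Then $\eta\le-\gamma'<0$ on an interval about the origin whose length is of order $1/\omega$. Take $N=\xi^2-2\Lambda$, for which $\mathcal Q$ has lowest eigenvalue $-\Lambda$. Fix $\delta$ small, with $2\Lambda\delta^2<\gamma'$. For small $\omega$ we have $\eta\le\delta^2N(\delta x)$ everywhere, and Proposition 2 applies.

For (ii), put $\delta=\omega^{n/(n+2)}$. If $\epsilon=\epsilon_0+E\delta^2$, then, locally uniformly,
$$
\delta^{-2}\eta(\xi/\delta)\to N_E(\xi):=\frac{\epsilon_0\kappa|\xi|^n-E}{1-\epsilon_0}.\tag{15}
$$
By scaling, the lowest eigenvalue of $-\Lambda^2\partial_\xi^2+N_E$ is $(E_*-E)/(1-\epsilon_0)$. For $E>E_*$ there is thus a compactly supported $\chi\ge0$ on which its quadratic form is negative.

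Now let $\epsilon_0+E\delta^2\le\epsilon\le1$. Near the trough $\eta$ decreases with $\epsilon$, and everywhere $\eta\le C\delta^2|\xi|^n$. We can therefore choose a single smooth $N\ge\eta/\delta^2$, valid for all these $\epsilon$ and all small $\delta$, that exceeds $N_E$ only slightly on the support of $\chi$. Proposition 2 again excludes every front.

### B. Large wavelength: waves below the boundary

This part does not use (C). Take any sequence $\omega\to0$. In case (i), let $\epsilon\le\epsilon_0-\gamma$ and put $\delta=\omega$. In case (ii), let $\epsilon\le\epsilon_0+(E_*-\gamma)\delta^2$. It suffices to construct periodic waves along a subsequence, so assume
$$
(\epsilon-\epsilon_0)/\delta^2\to E\in[-\infty,E_*).
$$

The weight $d(x)=(\delta^2+|\eta(x)|)^{1/2}$ measures the local distance from criticality. It satisfies
$$
|\eta'|\le C\delta d^2,\qquad d(x+z)\le d(x)\,e^{C\delta|z|}.\tag{16}
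$$
In case (i) this holds because $d$ is bounded below. In case (ii) it follows from the bound on $k'$, from $|\theta|^n\le Cd^2$ for $\theta=\omega x\in[-\pi,\pi]$, and from $\omega\le\delta d^{2/n}$.

*An approximate wave.* We construct an approximation $P$ to $T'$. Where $\eta>0$, let $P_0(x)<1$ solve $G(x)I(P_0)=1$. This root is a smooth function of $\sqrt\eta$, with $1-P_0\sim\sqrt{\eta/\mu_2}$ as $\eta\to0$. By (16), $P_0'=o(d^2)$ wherever $\delta=o(d)$. If $E=-\infty$ this holds everywhere, and we take $P=P_0$.

If $E$ is finite, let $\psi$ solve $\Lambda^2\psi''=N_E\psi$ and decay at $-\infty$. The operator is positive because $E<E_*$. Hence $\psi$ has no zero and does not decay at $+\infty$. The function $w=-(\mu_1/\mu_2)\psi'/\psi$ is then defined on the whole line and satisfies
$$
N_E+\mu_1w'-\mu_2w^2=0.
$$
The Liouville–Green asymptotics [13] give $\psi'/\psi\sim\sqrt{N_E}/\Lambda$ at both ends. Thus $w\sim-\sqrt{N_E/\mu_2}$ and $w'=o(N_E)$ there.

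In each period take $P=1+\delta w(\xi)$ for $|\xi|\le M$ and $P=P_0$ for $|\xi|\ge2M$, joined by a smooth cutoff. Let $M\to\infty$ so slowly that (6) and (15) hold uniformly for $|\xi|\le3M$. In the joining region the two expressions differ by $o(d)$, so $GI(P)-1$ and $P'$ are both $o(d^2)$.

Write $\mathcal V[P]$ for $\mathcal V[T]$ with $T'=P$. For finite or infinite $E$, we have, uniformly in $x$,
$$
|P-1|\le Cd,\qquad P'=o(d),\qquad \mathcal V[P]-1=o(d^2),\qquad \mathcal V[P]'=o(d).\tag{17}
$$
The last estimate follows from (3), whose right side vanishes when $P$ and $G$ are frozen at $x$.

*Correction to an exact wave.* On periodic functions use the norms
$$
\|v\|_X=\sup\frac{|v|}d,\qquad \|f\|_Y=\sup\frac{|f|}{d^2}+\sup\frac{|f'|}d.
$$
Section S2 proves that the derivative $L=D\mathcal V[P]:C^0\to C^1$ is invertible, with
$$
\|v\|_X\le C\|Lv\|_Y\tag{18}
$$
uniformly along the sequence. By (3), (16) and the boundedness of the derivatives of $A$, the second derivative of $\mathcal V$ is uniformly bounded from $X\times X$ to $Y$ near $P$. By (17), $\|\mathcal V[P]-1\|_Y\to0$.

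The map $v\mapsto v-L^{-1}(\mathcal V[P+v]-1)$ is therefore a contraction on a ball of radius $o(1)$. Its fixed point gives a positive periodic $T'=P+v$ with $\mathcal V[T]=1$. Since $G>0$ and $J$ decreases to zero, $V(x,T(x'))<V(x',T(x'))=1$ whenever $x'<x$. Thus $T$ is a periodic wave, which completes the proof of (i) and (ii). ∎

### C. Small wavelength: the slope of the boundary

Put $\alpha=\epsilon/\omega$ and keep it bounded. For a nondecreasing profile with periodic increments, let $p$ be the mean slope and set
$$
\hat m=\frac{\alpha\omega}{2\pi}\int_0^{2\pi/\omega}\Phi(\omega x)\,dT(x).
$$
For $F\in W^{1,1}(0,\infty)$ and $S=A$ or $A'$, integration by parts gives
$$
\frac1g\int F\,G(x-z)S(\Delta_z)\,dz=\int FS(\Delta_z)\,dz+\alpha F(0)S(0)\Phi(\omega x)+\alpha\int\Phi(\omega(x-z))\,d[FS(\Delta_z)].\tag{19}
$$
We have $|\Delta_z-pz|\le2\pi p/\omega$. For bounded $p$, the part of the last term containing $F'$ tends to zero by the Riemann–Lebesgue lemma. Summing the other part period by period gives $\hat m\int FS'(pz)\,dz+o(1)$. Hence, uniformly over such profiles,
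$$
\begin{aligned}
\mathcal V/g&=I_0+\hat mI_1+o(1),\\
V_t/g&=I_1+\hat mI_2+\alpha\Phi+o(1),\\
-V_x/g&=pI_1+\hat m(1+pI_2)+o(1).
\end{aligned}\tag{20}
$$

*The function $\alpha(p)$.* We have $m<0$ exactly on $(1/c_2,1/c_1)$. There $(A+mA')(pz)$ changes sign once, from negative to positive, at some $z_0>0$. Since $h$ is nondecreasing,
$$
pH=\int hJ\,(A+mA')(pz)\,dz\ge h(z_0)(I_0+mI_1)=\frac{h(z_0)}g>0.\tag{21}
$$
So $0<H<U$ on this interval, while $H=U>0$ at its endpoints.

The left side of (13) is strictly convex in $\alpha$, with value $1/U$ and slope zero at $\alpha=0$. It diverges as $U+\alpha\min\Phi\downarrow0$, because $\Phi$ is Lipschitz. Thus $\alpha(p)$ exists, is unique and continuous, and vanishes only at the endpoints.

*Upper bound.* Suppose that periodic waves exist for a fixed $\alpha>0$ along a sequence $\omega\to\infty$. If $p\to0$, then $\hat m\to0$ and $\mathcal V\to0$, which is impossible.

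If $p\to\infty$, then (19), with $X=T^{-1}$ and $t=T(x)$, gives
$$
\frac1g=\alpha\int_0^\infty\Phi\big(\omega X(t-s)\big)A'(s)\,ds+o(1).
$$
This is also impossible. The integral has time average zero, because $\int_0^\infty A'=0$.

Along a subsequence, $p$ therefore has a positive finite limit, and (20) gives $\hat m\to m(p)$. The condition $V_t\ge0$ yields $U+\alpha\Phi\ge0$, so $U>0$. It follows that $H>0$, from (11) if $m\ge0$ and from (21) otherwise. Equation (3) becomes
$$
[U+\alpha\Phi+o(1)]\,dT=[pH+o(1)]\,dx.
$$
By Fatou's lemma, $\langle(U+\alpha\Phi)^{-1}\rangle$ is finite, so $U+\alpha\min\Phi>0$. Dividing and averaging now gives (13). Jensen's inequality then gives $H<U$, so $m<0$ and $\alpha=\alpha(p)\le\alpha_\infty$.

*Lower bound.* Fix $0\le\alpha<\alpha_\infty$ and put $\mathcal R_\infty=pH/(U+\alpha\Phi)$. There is an interval $[p',p'']$ on which its numerator and denominator are positive, with
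$$
\langle\mathcal R_\infty\rangle>p\ \text{ at }p',\qquad \langle\mathcal R_\infty\rangle<p\ \text{ at }p''.\tag{22}
$$
For $\alpha>0$, take $p''$ to maximize $\alpha(p)$, and let $p'$ be the last earlier point at which $\alpha(p)=\alpha-\gamma$, with $\gamma$ small. For $\alpha=0$, take a short interval around $1/c_2$. In each case the same interval works for nearby values of $\alpha$.

Consider profiles $T'=pY(\omega x)$, where $p\in[p',p'']$ and $Y$ is continuous and periodic, with $\langle Y\rangle=1$ and $0\le Y\le C$ for a large constant $C$. Define
$$
\mathcal R=\frac{-V_x-(1+pI_2)(\mathcal V-1)/I_1}{V_t-I_2(\mathcal V-1)/I_1}.
$$
When (20) is substituted, $\hat m$ cancels, so $\mathcal R=\mathcal R_\infty+o(1)$ uniformly.

Send $Y$ to $\mathcal R/\langle\mathcal R\rangle$, and send $p$ to the point of $[p',p'']$ nearest to $\langle\mathcal R\rangle$. For large $\omega$ this is a continuous self-map of a closed convex set. It is compact because $\mathcal V$, $V_t$ and $V_x$ are uniformly Lipschitz at fixed $\omega$. Schauder's theorem gives a fixed point, and (22) excludes the endpoints. Hence $T'=\mathcal R>0$, and (3) reads
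$$
(\mathcal V-1)'=\frac{(T'-p)I_2-1}{I_1}\,(\mathcal V-1).
$$
The coefficient has nonzero mean, so the periodic function $\mathcal V-1$ vanishes.

It remains to check that no neuron reaches threshold early. Any limit of these solutions satisfies (13), and so has $m\le0$. Apply (19) to translates of $J$ and $J'$. The potential a distance $y\ge0$ ahead of the front converges uniformly, together with its $y$-derivative, to
$$
Z(y)=g\int J(z+y)\,(A+mA')(pz)\,dz.
$$
The ratio $J(z+y)/J(z)$ is nonincreasing in $z$. The sign-change argument of (21) therefore gives $Z(y)\le J(z_0+y)/J(z_0)$, with $z_0=0$ if $m=0$. This bound is strictly decreasing in $y$ and equals one at $y=0$. Also $Z'(0)=-gpH<0$. The potential ahead of the front is thus below threshold for large $\omega$.

Covering $[0,\alpha_\infty-\gamma]$ by finitely many neighborhoods gives periodic waves for all these values of $\alpha$ at once. This proves (iii). ∎

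### D. Comparison across kernels

For the cosine we have $n=2$, $\kappa=\frac12$ and $\Omega_2=1$, and the average in (13) equals $(U^2-\alpha^2)^{-1/2}$. The two laws become
$$
\epsilon_f-\epsilon_0\sim\Lambda\omega\sqrt{\frac{\epsilon_0(1-\epsilon_0)}2}\quad(\omega\to0),\qquad \epsilon_f\sim\omega\max_{1/c_2\le p\le1/c_1}\sqrt{U^2-H^2}\quad(\omega\to\infty).
$$
Both hold for the Gaussian kernel at every ratio of time constants.

For $J=e^{-|z|/\sigma}$, our $g$ equals $B/\sigma$ in the notation of Ref. [11]. With $c=1/p$, the integrals give
$$
(1-\epsilon_0)\Lambda^2=\frac{\sigma\sqrt{c_1c_2}}B,\qquad BH=c,\qquad BU=c_1+c_2-\frac{c_1c_2}c.
$$
Equation (12) then reproduces their slow-limit coefficient for the cosine, and (13) is the equilibrium condition of their averaged equation.

Some smoothness is necessary in (iii). For a box of half-width $\sigma$, Eq. (3) reads
$$
V_t\,dT=G(x-\sigma)A(\Delta_\sigma)\,dx.
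$$
The left side is nonnegative, so a front requires $G\ge0$. For continuous $k$ it follows that $\epsilon_f(\omega)\le1$ at every frequency.

## V. Conclusion

The three failure laws found for exponential coupling hold without a local speed equation. In the slow limit, the kernel enters through $g_{\min}$ and the length $\Lambda$, and above the asymptotic boundary no unsteady front survives either. In the fast limit, a smooth kernel enters through the three integrals $I_0$, $I_1$ and $I_2$, while a sharp cutoff removes the linear regime.

The slow-limit results concern excitatory coupling and Lipschitz waveforms. As in Ref. [11], the fast linear law lies in the sign-changing regime $\epsilon>1$. We have not determined the stability or the basins of the constructed waves. For $R>8$, our proof of slow-limit failure covers only kernels satisfying (C), and the question for the remaining log-concave kernels is open.

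## Supplemental Material

### S1. Verification of condition (C)

Put $f(z)=zA'(z)$, so that $\int Jf=0$. Unless stated otherwise, take $\lambda=q\int J$. Since $\sinh x/x$ is increasing, (4) gives
$$
r(t)>q\,\frac{2-t}{1-t}\quad(0\le t<1),\qquad r(t)<q\,\frac{t-2}{t-1}\quad(t>2).
$$
Moreover, $r$ increases on each side of $t=1$, and $r(\infty)=qe^{-\nu}<q$.

*First inequality, for all kernels and ratios.* The function $|A''|$ decreases on $[0,2]$, and $|A'|$ decreases beyond $2$. Hence $|A'(z)|\ge|A''(1)|\,|z-1|$ for $z<1$, with the reverse inequality for $z>1$.

Let $\ell=1/\bar h(1,\infty)$. By log-concavity, $J(1+y)/J(1)-e^{-y/\ell}$ changes sign at most once, from positive to negative. Its integral over $y>0$ is zero. Thus $\int Jf=0$ implies
$$
\frac16=\int_0^1z(1-z)\,dz\le\int_0^\infty y(1+y)\frac{J(1+y)}{J(1)}\,dy\le\ell^2+2\ell^3.
$$
It follows that $\ell>\frac14$. For $t<1$,
$$
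\frac\lambda q\,\bar h(t,\infty)=J(t)+\bar h(t,\infty)\int_0^tJ\le1+4t\le\frac{2-t}{1-t}.
$$
The function $r(t)-q(1+4t)$ is positive and continuous on $[0,1)$ and diverges at $1$. This gives the first inequality in (C), with a uniform margin.

*Second inequality.* We have $\lambda\bar h(0,t)\ge q[1-J(t)]$. By the properties of $r$ above, the second inequality holds with a uniform margin provided that
$$
(t-1)J(t)\le1\ \text{ for }t\ge2,\qquad J(t_0)<1\ \text{ for some }t_0<2.\tag{S1}
$$

*Ratios $R\le8$.* We first show that $\int_0^2f<0$. Direct integration gives
$$
-q^2e^{2\beta}\int_0^2f=D(\nu):=e^{2\beta}-4\beta+1-4\cosh^2\nu.
$$
At $R=8$ this equals $8^{9/7}-\frac{18}7\ln8-\frac{73}8>0.01$. At any zero of $D$,
$$
D'\sinh^2\nu=2\nu\Big[\frac{\sinh2\nu}{2\nu}-1-4(\beta-1)\Big].
$$
The bracket divided by $\nu^2$ is increasing, by the power series of $\sinh$ and the identity $(\beta-1)/\nu^2=\sum_{j\ge1}2/(\nu^2+j^2\pi^2)$. At $R=8$ the bracket is less than $0.9-1.3<0$. So $D'<0$ at every zero in the range $1<R\le8$. As $D>0$ at $R=8$, there is no such zero.

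Let $\bar f(t)$ be the mean of $|f|$ over $[1,t]$. Monotonicity of $J$ and $\int Jf=0$ give
$$
(t-1)J(t)\,\bar f(t)\le\int_0^1f<\bar f(2).\tag{S2}
$$
This proves the second part of (S1).

The function $|f(1+y)|$ is proportional to $(1+y)A(y)$, which is log-concave, so its running mean $\bar f$ is unimodal. The mean of $(1+y)A(y)$ over $[0,1]$ is at most $\frac32A(1)$. The function $\ln[A(y)/(ye^{-y})]$ is convex and stationary at $y=1$, so $A(y)\ge A(1)ye^{1-y}$. The mean over $[1,4]$ is therefore at least
$$
\tfrac13(7-31e^{-3})A(1)>\tfrac32A(1).
$$
Hence $\bar f(5)>\bar f(2)$, and by unimodality $\bar f\ge\bar f(2)$ on $[2,5]$. Now (S2) gives (S1) on that interval. For $t\ge5$, log-concavity gives $J(t)\le J(5)^{t/5}\le4^{-t/5}\le1/(t-1)$.

*Exponential and Gaussian kernels.* Let $a=\beta+\nu$ and $b=\beta-\nu$, so that $a/b=R$. We have $r\ge a+b$ on $[0,1)$, $r\le0$ on $(1,2]$, and $r<b$ beyond $2$. Hence (C) holds for a suitable $\lambda$ whenever
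$$
\bar h(1,\infty)<(R+1)\,\bar h(0,2).\tag{S3}
$$
This covers the exponential kernel, for which $\bar h$ is constant.

Let $J=e^{-z^2/2\sigma^2}$ and $R>8$. If $\sigma\le2$, then (S1) follows from $\ln(t-1)\le t-2\le t^2/8$. Suppose that $\sigma>2$. The identity $\int Jf=0$ gives
$$
b\int zJe^{-bz}\,dz=a\int zJe^{-az}\,dz\le\frac1a.
$$
If $\sigma\ge1/b$, Jensen's inequality bounds the left side below by $b^{-1}e^{-\sqrt{\pi/2}}>1/(4b)$, which contradicts $R>8$. So $\sigma<1/b=(R-1)/\ln R<R/2$.

The Gaussian tail bound $\int_x^\infty e^{-y^2/2}dy\ge e^{-x^2/2}/(1+x)$ gives $\bar h(1,\infty)\le(1+\sigma)/\sigma^2$. Also $\bar h(0,2)\ge\frac12(1-e^{-2/\sigma^2})\ge1/(\sigma^2+2)$. The ratio of the two averages is at most $\frac32(1+\sigma)<R+1$, which is (S3). ∎

### S2. Uniform inversion of the linearized firing map

*Constant coefficients.* At a uniform wave, the linearization with respect to $T'$ is proportional to convolution with
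$$
K_p(y)=\int_y^\infty J(z)A'(pz)\,dz,\qquad y>0.
$$
Its transform gives the characteristic equation of Ref. [2]. We have $\hat K_p(0)=I'(p)$, and we claim that
$$
\operatorname{Re}\hat K_p(\zeta)=\frac1\zeta\int JA'(pz)\sin\zeta z\,dz>0\qquad(0<p\le1,\ \zeta\in\mathbb R\setminus\{0\}).\tag{S4}
$$
Put $\tilde J(t)=J(t/p)$, so that $\int\tilde J\,tA'\,dt\ge0$. We must show that $\int\tilde JA'\sin ut\,dt>0$ for $u>0$. Write $\operatorname{sinc}u=\sin u/u$.

If $\operatorname{sinc}u>\frac14$, then $\operatorname{sinc}ut-\operatorname{sinc}u$ has the sign of $1-t$, as does $A'(t)$. Therefore
$$
\int\tilde JA'\sin ut\,dt>\sin u\int\tilde J\,tA'\,dt\ge0.
$$

If $\operatorname{sinc}u\le\frac14$, use
$$
u\int_0^sA'\sin ut\,dt=A'(s)(1-\cos us)-\int_0^sA''(1-\cos ut)\,dt.
$$
This is positive for $0<s\le1$. For $s>1$, the interval $[0,1]$ contributes at least $\frac34|A''(1)|=\frac34qe^{-\beta}$, while the negative contributions total at most $2|A'(2)|=2e^{-2\beta}$. The quantity $qe^\beta$ increases with $\nu$ from $e>\frac83$, so the expression is again positive. Integrating it against $-d\tilde J(s)$ proves (S4).

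We use Wiener's theorem in the following form [14, Theorem 9.3]: if $K\in L^1$, $u\in L^\infty$ and $K*u=0$, then $\hat u$ is supported in the zero set of $\hat K$. By (S4), a bounded solution of $K_p*u=0$ is zero if $p<1$ and constant if $p=1$.

*Proof of (18).* From (1) and (3),
$$
Lv=\int_0^\infty K(x,y)v(x-y)\,dy,\qquad (Lv)'=V_t\,v+\int_0^\infty\tilde K(x,y)v(x-y)\,dy,\tag{S5}
$$
where, with $G=G(x-z)$,
$$
K=\int_y^\infty JGA'(\Delta_z)\,dz,\qquad \tilde K=P(x)\int_y^\infty JGA''(\Delta_z)\,dz+\int_y^\infty GA'(\Delta_z)\,dJ.
$$
Both kernels decay exponentially in $y$, uniformly in $x$. Also $V_t=G(x)I_1(P(x))+o(1)$ is bounded away from zero.

Suppose that (18) fails. Then there are $v_j$ with $\|v_j\|_X=1$ and $\|Lv_j\|_Y\to0$. Let the norm be attained at $x_j$, and put $d_j=d(x_j)$ and $u_j(x)=v_j(x_j+x)/d_j$. By (16), $|u_j(x)|\le e^{C\delta|x|}$.

Pass to a subsequence on which $P(x_j)\to p$ and $G(x_j)$ converges. The second formula in (S5) expresses $u_j$, up to a locally uniform $o(1)$, as its convolution with a fixed, exponentially decaying kernel. A further subsequence therefore converges locally uniformly to a bounded $u$ with $|u(0)|=1$ and $K_p*u=0$. If $d_j$ stays away from zero, then $p<1$, a contradiction.

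We may thus assume $d_j\to0$, so that $p=1$. On intervals $|x|\le C/d_j$, the weight $d(x_j+x)$ is comparable to $d_j$. The same compactness argument applies at any sequence of points in these intervals, and every limit is constant. Hence $u_j(x-y)-u_j(x)\to0$ uniformly there for bounded $y$.

Define $\mathcal K(y)=g_{\min}\int_0^yK_1$ for $y>0$. It decays exponentially, and $\int\mathcal K=\mu_1$. By (16) and (17), $K-\mathcal K'=O(d)$ with exponential decay in $y$, and
$$
\int K\,dy=-2\mu_2(P-1)+o(d).
$$
Set $Y_j=\mathcal K*u_j=\mu_1u_j+o(1)$. The first formula in (S5) becomes
$$
Y_j'=2\mu_2(P-1)u_j+o(d_j).
$$
In the variable $d_jx$, the functions $Y_j$ are locally uniformly Lipschitz. A subsequence converges to a nonzero limit $Y$. There are two cases.

1. If $\delta/d_j\to0$, then $Y$ is bounded and $(P-1)/d_j\to-\mu_2^{-1/2}$. So $\mu_1Y'=-2\sqrt{\mu_2}\,Y$, which has no nonzero bounded solution on the line.
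2. Otherwise $E$ is finite, and $x_j$ lies within $O(1/\delta)$ of a trough. In the variable $\xi$, the limit has at most polynomial growth and satisfies $\mu_1Y'=2\mu_2wY$. Since $w\to-\infty$ as $\xi\to-\infty$, every nonzero solution grows faster than exponentially there.

Both cases are contradictory, which proves (18).

Finally, (S5) shows that $v\mapsto Lv+(Lv)'$ is multiplication by $V_t$ plus a compact operator on continuous periodic functions. It is Fredholm of index zero, and it is injective by (18). Hence $L$ is invertible. ∎

## References

1. G. B. Ermentrout, J. Comput. Neurosci. **5**, 191 (1998).
2. P. C. Bressloff, J. Math. Biol. **40**, 169 (2000).
3. D. Golomb and G. B. Ermentrout, Proc. Natl. Acad. Sci. USA **96**, 13480 (1999).
4. R. Osan and B. Ermentrout, Physica D **163**, 217 (2002).
5. J. Zhang and R. Osan, Phys. Rev. E **93**, 052228 (2016).
6. R. Erazo-Toscano and R. Osan, Phys. Rev. E **107**, 034403 (2023).
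7. P. C. Bressloff, Physica D **155**, 83 (2001).
8. S. Coombes and C. R. Laing, Phys. Rev. E **83**, 011912 (2011).
9. W. Ding, F. Hamel and X. Liang, *Bistable pulsating fronts in slowly oscillating environments*, arXiv:2204.09301.
10. W. Ding, X. Liang and L. Xu, *Bistable fronts in periodic media: phase reduction and realization of circle flows*, arXiv:2610.34228.
11. J. Nissel, R. Erazo-Toscano, R. Bhattarai, M. Osan, M. Chauhan and R. Osan, *Periodically modulated traveling waves in integrate-and-fire networks: recursive speed law and propagation failure*, arXiv:2609.33006.
12. C. Villani, *Topics in Optimal Transportation* (AMS, 2003).
13. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.
14. W. Rudin, *Functional Analysis*, 2nd ed. (McGraw-Hill, 1991).
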